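\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Imm}{\,{\rm Im}\,}
\newcommand{\Ree}{\,{\rm Re}\,}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }
\begin{document}
\begin{center}
{\large\bf Collision time peaks and the counting of resonance poles,\\
with applications to $\pi\pi$ and $\pi K$ scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Peaks in the collision time (time delay) have been used to identify broad and
overlapping meson resonances. We prove that, after an explicit correction
which needs only an upper bound on $|S|$, $n$ peaks in an elastic region
require $n$ distinct poles. The count holds separately in each group of
resonances linked by overlaps of the intervals
$|E-M|<\Gamma/(2\sqrt3)$, taken in a suitable energy variable. It allows any
background compatible with the bound and infinitely many other poles, and the
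constant is optimal. The height and curvature of a sufficiently sharp peak
confine its pole to a region which we determine exactly. In inelastic regions
the results hold for the sum of the eigenphases, whereas peaks of the elastic
delay alone need not correspond to any pole.
\end{abstract}

\section{Introduction}
A hadronic resonance is defined by a pole at a complex energy, but it is
observed at real energies. For a narrow isolated state the step from one to
the other is harmless. For broad states which overlap each other and sit on an
unknown background, it has been a lasting source of controversy. The
collision time of Eisenbud, Wigner and Smith \cite{wigner,smith},
\begin{equation}
\Delta t=2\,\frac{d\delta}{dE}\qquad(\hbar=1),
\end{equation}
seems to offer a short cut, since it follows from the phase shift $\delta$
without analytic continuation.

Kelkar, Nowakowski and Khemchandani \cite{knk} evaluated $\Delta t$ for
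$\pi\pi$ and $\pi K$ scattering. They found peaks at the established mesons,
concluded that the method separates broad overlapping states, and read further
peaks as hints of further resonances. Their evidence was empirical, and it
leaves three questions open: (i) whether a peak requires a pole, (ii) whether
several neighbouring peaks require as many neighbouring poles, and (iii) how
far a pole can lie from the position suggested by its peak.

In the present work we answer these questions for a corrected, or
\emph{reduced}, time delay. The main result is a local counting theorem which
settles (i) and (ii) with an optimal constant. A second theorem gives the exact
answer to (iii) when the delay and its first two derivatives are known at one
energy and the peak is sharp enough. Neither theorem assumes narrow widths or
a parametrization of the amplitude.

The next section surveys what is known. In section 3 we define the reduced
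time delay. The two theorems are proved in sections 4 and 5. Section 6 deals
with inelasticity and with the $\pi\pi$ and $\pi K$ systems, and section 7
contains our conclusions.

\section{A short survey of earlier results}
The meson spectrum is much better known than it was in 2003. Roy and
Roy--Steiner equations give one $\sigma$ pole \cite{ccl} and one $\kappa$ pole
\cite{dgm}. Beyond their range one relies on models or on numerical
continuation. A multichannel fit supports a $\rho(1250)$ \cite{hammoud}, while
a continuation of forward dispersion relations by continued fractions finds no
trace of it \cite{prr}. In the latter method a pole is accepted if it is
stable under changes of the approximant. This is strong evidence, but it is
not a statement about every amplitude compatible with the input.

It is well understood how poles produce time delay. Each contributes a
Lorentzian, as follows from the product representation of the $S$ matrix
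\cite{nussenzveig}. Its relativistic form, with a chiral estimate of the
left-hand cut, was used in \cite{xiao,zheng} to argue for the $\sigma$ and the
$\kappa$. The converse is delicate. A pole need not give a peak \cite{ahmed},
and resonance-like behaviour can be built without a pole \cite{calucci}. With
several open channels, the elastic delay at a resonance is negative if the
elastic branching ratio is below one half \cite{hw}.

The closest result to ours is mathematical and recent. Gabrielov, Novikov and
Shapiro \cite{gns} conjectured that a nonconstant sum of $N$ terms
$c_j[(x-a_j)^2+b_j^2]^{-\alpha}$, $\alpha\geq1/2$, has at most $2N-1$ real
critical points. This was proved in 2026 by Duan \cite{duan} and by Oliveira
\cite{oliveira}. For $\alpha=1$ it says that $N$ Lorentzians have at most $N$
peaks on the whole line. The bound is global. It does not prevent poles which
are unresolved at one energy from paying for surplus peaks at another, and it
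is empty for infinitely many poles. For positive Lorentzians we remove both
limitations, by a different proof. The form of our statement recalls the
theorems of Jensen and Walsh on critical points of real polynomials
\cite{marden}. Following the curves on which a real meromorphic function is
real is also a known device \cite{eg}. What we add to it is a quantity which
grows along these curves and is negative on certain vertical lines, so that
the curves are trapped.

\section{Reduced time delay and phase shift}
On an elastic interval, unitarity continues the partial wave
$S=\eta e^{2i\delta}$ to the second sheet as $1/\overline{S(\bar E)}$. A pole
at $M-i\Gamma/2$ is therefore the same thing as a zero of $S$ at $M+i\Gamma/2$
on the physical sheet. We label each pole by this zero.

Let $\Omega$ be a simply connected part of the physical sheet which borders
from above on the energies of interest. Let $z=x+iy$ be a conformal coordinate
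which takes $\Omega$ to the half plane $y>0$ and these energies to an open
interval $I$. Our only assumption is the following.
\begin{quote}
(A) $S$ is analytic in $\Omega$ and continuous up to $I$. There is a known
function $O$ with the same properties and without zeros in $\Omega\cup I$,
such that $|S|\leq|O|$ in $\Omega$ and $|S|=|O|$ on $I$.
\end{quote}
Until section 6 we take $\eta=1$ on $I$. We define the reduced phase shift and
the reduced time delay by
\begin{equation}\label{red}
\hat\delta=\delta-\tfrac12\arg O,\qquad \tau=2\,\frac{d\hat\delta}{dx}.
\end{equation}
A \emph{peak} means a strict local maximum. Here are three ways to satisfy
(A).

\head{Finite range:} For the $s$-wave of a potential of range $d$ without
bound states, causality gives (A) with $z=k$ and $O=e^{-2ikd}$
\cite{nussenzveig}. Then $\tau=2\,d\delta/dk+2d$, so the correction does not
move the peaks of $d\delta/dk$.

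\head{A half disc:} Let $v=(E-E_c)/R$ and $\Omega=\{|v|<1,\ \Imm v>0\}$, with
the diameter in the physical region. Suppose that $S$ is analytic in $\Omega$
and continuous on its closure. Unitarity gives $|S|\leq1$ on the diameter,
which may extend beyond inelastic thresholds. Suppose that $|S|\leq e^L$ on
the arc, with $L\geq0$. By the maximum principle, (A) holds with
\begin{equation}\label{disc}
z=\frac{2v}{1+v^2},\qquad
O=\exp\Bigl(\frac{2L}{i\pi}\ln\frac{1+v}{1-v}\Bigr).
\end{equation}
This gives
\begin{equation}\label{disctau}
\hat\delta=\delta+\frac L\pi\ln\frac{1+v}{1-v},\qquad
\tau=\frac{(1+v^2)^2}{2(1-v^2)}
\Bigl[R\,\Delta t+\frac{4L}{\pi(1-v^2)}\Bigr].
\end{equation}
Nothing is assumed outside the half disc, and the bound on $|S|$ enters only
through its logarithm.

\head{The cut plane:} For equal masses $m$, the relation $s/m^2=2+z+1/z$ maps
$y>0$ onto the cut $s$ plane. The right-hand cut corresponds to $x>0$ and the
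left-hand cut to $x<0$. Suppose that $S$ is analytic there, and continuous up
to the cuts except for power growth at finitely many points. Then we may take
\begin{equation}\label{outer}
O(z)=\exp\Bigl[\frac1{i\pi}\int
\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\ln\Lambda(t)\,dt\Bigr],
\end{equation}
where $\Lambda=\eta$ on $I$, $\Lambda=1$ on the rest of the positive axis, and
$\Lambda\geq|S|$ on the negative axis, with the integral convergent.

\medskip
In every case $F=S/O$ satisfies $|F|\leq1$ for $y>0$ and $F=e^{2i\hat\delta}$
on $I$. By reflection it is analytic across $I$. Let $z_j=a_j+ib_j$ be its
distinct zeros and $m_j$ their multiplicities. The canonical factorization of
bounded analytic functions \cite{garnett} states that
\begin{equation}\label{G}
G\equiv-\ln|F|=\sum_jm_jg_j+cy+\int\frac{y\,d\mu(t)}{|t-z|^2},
\qquad g_j=\ln\Bigl|\frac{z-\bar z_j}{z-z_j}\Bigr|.
\end{equation}
Here $c\geq0$, and $\mu$ is a positive measure with $\mu(I)=0$. The
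convergence is locally uniform, also near $I$, so we may differentiate term by
term. Since $\tau=\partial_yG$ on $I$,
\begin{equation}\label{tau}
\tau(x)=\sum_jm_jP_j(x)+c+\int\frac{d\mu(t)}{(t-x)^2},\qquad
P_j=\frac{2b_j}{(x-a_j)^2+b_j^2}.
\end{equation}
The last two terms are the background. We shall need no information about $c$
and $\mu$ beyond that just stated.

\section{Counting of resonances}
We call the interval $|x-a_j|<b_j/\sqrt3$ the \emph{core} of the $j$th pole.
If $x$ is the energy, this is $|E-M|<\Gamma/(2\sqrt3)$. It is the interval on
which
\begin{equation}\label{P2}
P_j''=\frac{4b_j\,[\,3(x-a_j)^2-b_j^2\,]}{[(x-a_j)^2+b_j^2]^3}
\end{equation}
is negative.

\head{Theorem 1:} {\it Assume (A). Let $-\infty\leq x_-<x_+\leq\infty$, where
neither $x_-$ nor $x_+$ lies in a core, and let $\gamma$ be real. Then the
number of peaks of $\tau+\gamma x$ in $I\cap(x_-,x_+)$ is at most the number
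of distinct poles with $x_-<a_j<x_+$. Moreover, every peak lies in the closure
of a core.}

\medskip
In particular, a group of $N$ poles whose cores meet no other core is
responsible for at most $N$ peaks. The free slope $\gamma$ allows one to count
shoulders which become peaks when a common linear baseline is removed.

We first prove an inequality for a single pole.

\head{Lemma:} {\it The function $\psi_j=y\,\partial_yg_j-g_j$ is negative for
all $y>0$ when $x$ is outside the core of $z_j$.}

\head{Proof of the lemma:} By translation and scaling take $z_j=i$, so that
$3x^2\geq1$. The function $\psi_j$ vanishes at $y=0$ and as $y\to\infty$.
Since $g_j$ is harmonic and $\partial_x^2g_j=\Ree[4iz/(z^2+1)^2]$,
\begin{equation}
\partial_y\psi_j=-y\,\partial_x^2g_j
=\frac{4y^2\,[\,y^4-2(x^2+1)y^2-(3x^2-1)(x^2+1)\,]}{|z^2+1|^4}.
\end{equation}
As a quadratic in $y^2$, the bracket has exactly one positive root. It is
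negative below this root and positive above it. Hence $\psi_j$ first decreases
from zero and then increases towards zero. $\square$

\head{Proof of Theorem 1:} Suppose that $x$ lies in no closed core. By
(\ref{tau}) and (\ref{P2}), either $\tau''(x)>0$, or there are no poles and
$\mu=0$, so that $\tau$ is constant. In neither case is $x$ a peak of
$\tau+\gamma x$. This proves the last assertion.

For the count we may assume that the half strip
$\Sigma=\{x_-<x<x_+,\ y>0\}$ contains finitely many poles. Put
\begin{equation}
f=-i\frac{F'}F+\gamma z,\qquad G_\gamma=G+\gamma xy,\qquad
D=y\Ree f-G_\gamma .
\end{equation}
The function $f$ is meromorphic for $y>0$, has a simple pole at each $z_j$ and
no other, and equals $\tau+\gamma x$ on $I$. Also $dG_\gamma=\Imm(f\,dz)$, so
that $\Ree f=\partial_yG_\gamma$. We proceed in four steps.

(i) {\it Confinement.} From (\ref{G}),
\begin{equation}
D=\sum_jm_j\psi_j-2y^3\int\frac{d\mu(t)}{|t-z|^4}.
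\end{equation}
No core contains $x_\pm$. Hence the poles in $\Sigma$ have their cores inside
$(x_-,x_+)$, and the cores of all other poles miss $[x_-,x_+]$. By the lemma,
$D\leq\Psi$ in $\Sigma$, where $\Psi=\sum_{z_j\in\Sigma}m_j\psi_j$. This
finite sum is continuous on the closed half plane away from its poles. It
vanishes on the real axis and at infinity, and by the lemma it is not positive
on the vertical sides of $\Sigma$. Therefore, for each $D_0>0$, the set
$\{z\in\Sigma:D\geq D_0\}$ lies in a compact subset $K$ of $\Sigma$.

(ii) {\it A curve from each peak.} Let $x_i\in I\cap(x_-,x_+)$ be a peak of
height $\lambda_i$. Near it, $f=\lambda_i-C(z-x_i)^{2l}+\dots$ with $C>0$ and
$l\geq1$. For real $\lambda$ slightly above $\lambda_i$, the equation
$f(z)=\lambda$ thus has a solution $z(\lambda)\in\Sigma$ which is analytic in
$\lambda$ and tends to $x_i$ as $\lambda\downarrow\lambda_i$. Along any such
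solution $D=\lambda y-G_\gamma$ and $dG_\gamma=\lambda\,dy$, whence
\begin{equation}\label{mono}
\frac{dD}{d\lambda}=y>0 .
\end{equation}
Since $D\to0$ at $x_i$, it is positive and increasing along the curve. After
an initial piece, the curve is therefore trapped in one of the compact sets
$K$.

(iii) {\it Continuation.} Suppose that the curve is defined for
$\lambda<\lambda_*<\infty$. Its limit points as $\lambda\uparrow\lambda_*$
form a connected subset of the finite set $K\cap f^{-1}(\lambda_*)$, so it
converges to a point. In a local coordinate $u$ at this point,
$f-\lambda_*=u^k$ for some $k\geq1$. Continuation along a small upper half
circle around $\lambda_*$ pairs the $k$ solutions for $\lambda<\lambda_*$ one
to one with the $k$ solutions for $\lambda>\lambda_*$. We prolong the curve by
this rule. It stays continuous and obeys (\ref{mono}) on each piece, so it
remains in $K$. As $f$ has finitely many critical points in $K$, the curve is
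defined for all $\lambda>\lambda_i$. Outside small discs around its poles $f$
is bounded on $K$. Hence, as $\lambda\to\infty$, the curve converges to a pole
in $\Sigma$.

(iv) {\it Different peaks lead to different poles.} Suppose that the curves
from two peaks, of heights $\lambda_1\leq\lambda_2$, end at the same pole.
Since $f$ is one to one near a simple pole, they coincide for large $\lambda$.
The rule in (iii) is reversible, so they coincide for all $\lambda>\lambda_2$.
As $\lambda\downarrow\lambda_2$, the second curve tends to its peak. The first
tends to a point with $y>0$ if $\lambda_1<\lambda_2$, and to the other peak if
$\lambda_1=\lambda_2$. This is a contradiction. $\square$

\head{Optimality:} $N$ narrow separated poles give $N$ peaks, so the count
cannot be improved. Nor can the cores be shortened. A single pole gives a peak
at any chosen point $x_0$ of its core if $\gamma=-P'(x_0)$. The same happens
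for $\gamma=0$ if $\mu$ is a distant point mass, which supplies the required
slope with arbitrarily small curvature.

The proof does not use that the $m_j$ are integers. It therefore gives a local
refinement of the bound of \cite{duan,oliveira} for $\alpha=1$ and arbitrary
positive weights. The special case $x_\pm=\pm\infty$ is essentially contained
in their theorem, since the background can be imitated by very narrow
Lorentzians outside $I$, each with a peak of its own. Applied to
(\ref{disctau}), this case already gives a useful rule: {\it $n$ peaks of
(\ref{disctau}) require $n$ distinct poles within the distance $R$ of $E_c$.}

\head{Data with errors:} No fit has to be differentiated. Take points
$x_0<\dots<x_r$ in $I$ and form the mean delays
\begin{equation}\label{bins}
\bar\tau_k=2\,\frac{\hat\delta(x_k)-\hat\delta(x_{k-1})}{x_k-x_{k-1}} .
\end{equation}
By the mean value theorem, $\bar\tau_k=\tau(t_k)$ for some $t_1<\dots<t_r$.
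If $\bar\tau_k$ exceeds both neighbours, $\tau$ has a peak in
$(t_{k-1},t_{k+1})$. Two such indices differ by at least two, so these
intervals are disjoint. Thus $n$ such indices prove $n$ peaks, and hence $n$
poles. The conditions are linear inequalities in the phases and can be checked
over the whole range of the error bars.

There is also an elementary bound in the opposite direction. Let $\omega_j$ be
the angle under which $[x_1,x_2]\subset I$ is seen from $z_j$. Integration of
(\ref{tau}) gives
\begin{equation}\label{angles}
\sum_jm_j\omega_j\leq\hat\delta(x_2)-\hat\delta(x_1).
\end{equation}

\section{Masses and widths}
Let $F$ be nonconstant, so that $\tau>0$. At a point $x_0\in I$, which need
not be a peak, we define
\begin{equation}\label{beta}
\beta=\frac{3\tau'^2}{\tau^4}-\frac{2\tau''}{\tau^3},\qquad
\varepsilon=\frac{1-\beta}3,\qquad
w=\frac{\tau'}{\tau^2}-\frac2{\tau\,(z-x_0)} .
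\end{equation}
Here $\tau,\tau',\tau''$ are evaluated at $x_0$. The map $z\mapsto w$
preserves the upper half plane. A single Breit--Wigner factor
$(z-z_1)/(z-\bar z_1)$ has $\beta=1$ at every $x_0$, and $w(z_1)=i$.

\head{Theorem 2:} {\it Assume (A).

(a) One has $\beta\leq1$, with equality only if $F$ is a single Breit--Wigner
factor times a constant phase.

(b) If $\beta>0$, there is a pole with $\Imm w\geq\sqrt\beta$ and
$|\Ree w|<\Imm w/\sqrt3$. If $\beta\leq0$, the same values of
$\tau,\tau',\tau''$ occur, for a short enough $I$, without any pole.

(c) If $\beta>1/4$, there is exactly one pole with $\Imm w>1/2$. It is simple
and lies in the oval
\begin{equation}\label{oval}
|w-i|^2\Imm w\leq\varepsilon\,(1-\Imm w),\qquad \Imm w>\tfrac12 .
\end{equation}
For $1/4<\beta<1$, every point of the oval other than $i$ occurs for some $F$
with the given $\tau,\tau',\tau''$. If $x_0$ is a peak of $\tau$, this pole
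satisfies
\begin{equation}\label{error}
\Bigl|\,z_1-x_0-\frac{2i}\tau\Bigr|\leq\frac2\tau\,\frac r{1-r},
\qquad r=\frac12\Bigl(1-\sqrt{\frac{4\beta-1}3}\,\Bigr),
\end{equation}
and equality can occur.}

\medskip
Equation (\ref{error}) attaches an error to the usual reading of a time delay
plot, in which the position of the peak is the mass and $2/\tau$ is the half
width. For $\beta=0.9$ the error is at most $3.6\%$ of $2/\tau$. Part (a), and
the bare existence of a pole in (b), are consequences of Loewner's classical
theory, brought into collision theory by Wigner and von Neumann \cite{wvn}.
Our concern is the position of the pole. A cubic curve of the type
(\ref{oval}) is known from the localization of matrix eigenvalues \cite{at}.

\head{Proof:} Let $F_0=F(x_0)$ and $\hat\delta_0=\hat\delta(x_0)$, and
consider
\begin{equation}
H=i\,\frac{F_0+F}{F_0-F}=-\cot(\hat\delta-\hat\delta_0).
\end{equation}
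It has positive imaginary part in the upper half plane, and $F=0$ means $H=i$.
With $X=z-x_0$, Taylor expansion gives
\begin{equation}
H=-\frac2{\tau X}+\frac{\tau'}{\tau^2}
+\Bigl(\frac\tau6+\frac{\tau''}{3\tau^2}-\frac{\tau'^2}{2\tau^3}\Bigr)X+\dots
=w-\frac\varepsilon w+{\cal O}(w^{-2}).
\end{equation}
The Herglotz representation of $H$ therefore reads
\begin{equation}\label{herg}
H=w+h(w),\qquad h(w)=\int\frac{d\nu(t)}{t-w},
\end{equation}
where $\nu$ is a positive measure of total mass $\varepsilon$. Hence
$\varepsilon\geq0$, and $\varepsilon=0$ only if $H=w$. This proves (a).

For (b) we use the coordinate $\xi=-1/w$, in which (A) still holds near
$\xi=0$. There
$\hat\delta-\hat\delta_0=\xi-\beta\xi^3/3+{\cal O}(\xi^4)$. At $\xi=0$ the
reduced delay thus has the value $2$ and the second derivative $-4\beta$,
while $P_j=2\Imm w(z_j)$. By (\ref{P2}), $P_j''\geq-P_j^3/2$ in the core and
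$P_j''\geq0$ outside it. The background is convex. If a prime denotes the
restriction to poles whose core contains $\xi=0$, then (\ref{tau}) gives
\begin{equation}
4\beta\leq\tfrac12{\sum}'m_jP_j^3\leq({\max}'P_j)^2 ,
\end{equation}
because $\sum m_jP_j\leq2$. This is the first claim. For $\beta\leq0$ the
function $\hat\delta=\hat\delta_0+\xi/(1+\beta\xi^2/3)$ is analytic with
positive imaginary part in the upper half plane. Then $e^{2i\hat\delta}$ has
the required derivatives and no zero.

For (c) note that $\varepsilon<1/4$ and $|h|\leq\varepsilon/\Imm w$. On the
line $\Imm w=1/2$, and on large half circles above it, we thus have
$|h|<1/2\leq|w-i|$. By Rouch\'e's theorem, $w-i+h$ has exactly one zero,
counted with multiplicity, above this line. The Cauchy--Schwarz inequality
gives $|h|^2\leq\varepsilon\Imm h/\Imm w$. Inserting $h=i-w$, we obtain
(\ref{oval}).

Conversely, let $w_1\neq i$ satisfy (\ref{oval}). This says that
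$k_1=\varepsilon/(w_1-i)-w_1$ has $\Imm k_1\geq0$. We can therefore write
$k_1=A-B/w_1$ with $A$ real and $B\geq0$. The function
\begin{equation}
H=w-\frac\varepsilon{w+A-B/w}
\end{equation}
is of the form (\ref{herg}), is real on the real axis, and has $H(w_1)=i$.
Hence $F=F_0(H-i)/(H+i)$ has the required properties.

Finally, $r(1-r)=\varepsilon$. On the oval, $\Imm w\leq1$ and
$\Imm w\,(1-\Imm w)\leq\varepsilon$, so $\Imm w\geq1-r$. Then (\ref{oval})
gives $|w-i|^2\leq\varepsilon r/(1-r)=r^2$. At a peak $\tau'=0$, and the left
side of (\ref{error}) equals $(2/\tau)|w-i|/|w|$. This proves (\ref{error}),
with equality at $w=i(1-r)$. $\square$

\medskip
An $N$-fold pole without background has $\beta=1/N^2$ and $w=i/N$. It gives
equality in (b), and $N=2$ shows that the threshold $1/4$ in (c) cannot be
lowered.

Part (a) also limits the resolution of a time delay plot. As a function of
$\hat\delta$, the quantity $Y=\sqrt\tau$ obeys
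$d^2Y/d\hat\delta^2+Y=(1-\beta)Y\geq0$. Integrating from a peak $x_0$ with the
Green function $\sin(\hat\delta-\hat\delta')$, we find
\begin{equation}\label{cos}
\tau\geq\tau(x_0)\cos^2(\hat\delta-\hat\delta_0)
\qquad\mbox{for }|\hat\delta-\hat\delta_0|\leq\pi/2 .
\end{equation}

\section{Resonances in the $\pi\pi$ and $\pi K$ systems}
We now illustrate the results. The numbers below follow by direct substitution
from published inputs, with $m_\pi=139.57$ MeV. As usual we neglect the $4\pi$
channel below $0.9$ GeV. We have not refitted the data of \cite{knk}.

\head{The $\rho(770)$:} This case shows how little input is needed. The
$p$-wave of \cite{kpy}, eq.~(A.3.1), has the phases $28.1^\circ$,
$56.4^\circ$, $102.2^\circ$ and $131.6^\circ$ at $670$, $730$, $790$ and $850$
MeV. We keep only these four numbers and allow each an independent error of
$2^\circ$. In the half disc with $E_c=760$ MeV and $R=480$ MeV, the four
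energies correspond to $x=\pm96/265$ and $\pm32/257$. From (\ref{disctau}) and
(\ref{bins}) we get, in degrees,
\begin{equation}
\tfrac12\bar\tau_2\geq167+18.3\,L,\qquad
\tfrac12\bar\tau_1,\ \tfrac12\bar\tau_3\leq141+19.6\,L .
\end{equation}
The middle value is the largest for $L<20$. Every unitary amplitude which is
analytic in this half disc, elastic between these energies and consistent with
the four phases therefore has a pole there, unless $|S|$ exceeds $10^8$ on the
arc.

\head{The light scalars:} In \cite{knk} the isoscalar $s$-wave showed peaks
near $350$ and $700$ MeV. We use the cut plane, where the interval from
threshold to $800$ MeV becomes $[1,30.8]$. On the left-hand cut we take
$\Lambda=\max(1,|S|)$, and we let $\bar L$ be the mean of $\ln\Lambda$ over
$t<0$ with the weight $1/[(1-t)(30.8-t)]$. With
$\delta(800\,{\rm MeV})=82.3^\circ\pm3.4^\circ$ \cite{acgl} at its upper
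limit, (\ref{outer}) and (\ref{angles}) give
\begin{equation}
\sum_jm_j\omega_j\leq85.7^\circ+31.3^\circ\,\bar L .
\end{equation}
Poles of mass $350$ and $700$ MeV and width $300$ MeV lie at
$z\simeq3.1+5.5i$ and $22.0+10.8i$. Both are inside the half circle over
$[1,30.8]$, as are narrower poles of the same masses, so each has
$\omega_j>90^\circ$. Such a pair would require $\bar L>3$, that is, a
geometric mean of $\Lambda$ above $20$. This agrees with the single $\sigma$
pole of \cite{ccl}, and it uses one phase shift.

For the two $\pi K$ peaks at $0.80$ and $0.96$ GeV, whose reality was left
open in \cite{knk}, the relevant test is (\ref{cos}). If the reduced phase
advances by $\Delta\leq\pi$ between two peaks, the dip between them cannot
fall below $\cos^2(\Delta/2)$ times the lower peak. An advance of $20^\circ$
allows a dip of about $3\%$, and a dip to half height needs $90^\circ$. A fit
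whose reduced delay violates this is incompatible with (A).

\head{Inelastic regions:} Both theorems can be used in two ways when several
channels are open. If the full matrix $S$ is known and unitary on $I$, its
continuation through $I$ is $[S(\bar z)^\dagger]^{-1}$. The poles on this
adjacent sheet correspond to the zeros of $\det S$. We then impose (A) on
$\det S$, and $\delta$ becomes the sum of the eigenphases. For two channels
this is the phase of the $\pi\pi\to K\bar K$ amplitude, which was also
examined in \cite{knk}. If only $S_{11}$ is known, we use (\ref{outer}) with
$\Lambda=\eta$ on $I$. The theorems then count the zeros of $S_{11}$, which
are the poles on the sheet reached through the elastic cut.

In the second case the correction contains a dispersion integral of $\ln\eta$,
and it cannot be omitted. A Breit--Wigner resonance with elastic branching
ratio $B_{\rm el}<1/2$ has
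\begin{equation}
\Delta t=\frac a{(E-M)^2+a^2}-\frac{a'}{(E-M)^2+a'^2},\qquad
a=\frac\Gamma2,\quad a'=(1-2B_{\rm el})\,a .
\end{equation}
Besides the negative value at $M$ noted in \cite{hw}, this has \emph{two}
positive peaks, at $(E-M)^2=\sqrt{aa'}\,(a+a'+\sqrt{aa'})$. For small
$B_{\rm el}$ they lie near $M\pm\sqrt3\,\Gamma/2$. With $M=1.46$ GeV and
$\Gamma$ between $0.3$ and $0.4$ GeV, the lower one is at $1.1$--$1.2$ GeV. We
do not claim that this is the origin of the peak found at $1166$ MeV in
\cite{knk}. It does show that such a peak is no proof of an additional $\rho$
meson. The same caution applies to the additional $K_2^*$ peaks.

In fact, under our assumptions, data of finite accuracy on $S_{11}$ alone can
never force a pole on the adjacent sheet. The construction is in the spirit of
\cite{calucci}. Take $O$ as in (\ref{disc}), so that $F=S_{11}/O$ is bounded
by one, and fix a compact interval $J\subset I$. For $T>0$ the function
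$F\bigl(2i(1-u)/[T(1+u)]\bigr)$ is analytic and bounded by one in the disc
$|u|<1$. At $u=e^{iTx}$ it equals $F\bigl((2/T)\tan(Tx/2)\bigr)$, which is
uniformly close to $F(x)$ on $J$ for small $T$. Its Fej\'er means are
polynomials bounded by one, and they converge uniformly on the corresponding
arc. Let $p$ be such a mean, of order $n$. By the Fej\'er--Riesz theorem there
is a polynomial $q$ of degree at most $n$ with $|p|^2+|q|^2=1$ on $|u|=1$.
Writing $p^*(u)=u^n\overline{p(1/\bar u)}$, and likewise for $q$, we set
\begin{equation}
U=\begin{pmatrix}p&-q^*\\ q&p^*\end{pmatrix},\qquad
\tilde S=O\begin{pmatrix}0&U\\ U^T&0\end{pmatrix},\qquad u=e^{iTz}.
\end{equation}
The matrix $\tilde S$ is symmetric, unitary on $I$ and bounded in norm by
$|O|$ in $\Omega$. It continues through $I$ to the whole half plane $y<0$
without poles. Yet its diagonal element in the channel $(e_1+e_3)/\sqrt2$ is
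$Op$, which is as close to $S_{11}$ on $J$ as we wish. Some information about
the other channels is therefore indispensable.

\section{Conclusions}
We have turned the identification of time delay peaks with resonances,
proposed for mesons on empirical grounds in \cite{knk}, into a theorem. Once
the delay is reduced according to (\ref{red}), every peak can be assigned a
pole of its own within the same group of overlapping cores. The poles may be
arbitrarily broad and infinite in number, and the size of the cores is
optimal. The height and curvature of a peak with $\beta>1/4$ locate its pole
with a best possible error.

These results need an upper bound on $|S|$ away from the physical axis,
although a very weak one can suffice. They guarantee the existence and the
location of poles for all amplitudes obeying that bound. We do not claim more
precise meson parameters than those of the dispersive analyses. Above
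inelastic thresholds the uncorrected elastic delay has no such guarantee. The
additional $\rho$ and $K_2^*$ candidates of \cite{knk} would have to be tested
with the inelasticity correction, or with the sum of the eigenphases.

\end{document}
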